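\documentclass[twoside,centertags]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[cmtip,all]{xy}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\der}{\mathbb{D}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\cof}{\rightarrowtail}
\newcommand{\we}{\xrightarrow{\sim}}
\newcommand{\To}{\longrightarrow}
\newdir{ >}{{}*!/-7pt/@{>}}

\begin{document}

\title[Agreement for the $K$-theory of derivators]{An elementary proof of agreement for the Waldhausen $K$-theory of derivators}
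\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D10, 55U35}
\keywords{$K$-theory, derivator, Waldhausen category}

\begin{abstract}
We give a short proof of the theorem of Muro and Raptis that the $K$-theory of a strongly saturated derivable Waldhausen category is the Waldhausen $K$-theory of its derivator. Factorizations are not assumed to be functorial. We rectify diagrams one entry at a time, and the choices at each step are contracted by means of a single cylinder object. The homotopical input consists of Quillen's Theorem~A and the realization lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The derivator $\der(\C)$ of a Waldhausen category $\C$ records the homotopy categories of diagrams in $\C$, and it is natural to ask whether $K(\C)$ can be recovered from it. The $K$-theory of derivators introduced by Maltsiniotis \cite{Ma} does not achieve this in general \cite{MR11}. Muro and Raptis \cite{MR} then defined a finer construction $K^W$, and proved the \emph{agreement theorem} \cite[Theorem 4.3.1]{MR}: there is a natural weak equivalence
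$$K(\C)\xrightarrow{\ \sim\ }K^W(\der(\C))$$
for every strongly saturated derivable Waldhausen category $\C$.

Their proof identifies the target with the $K$-theory defined by a homotopical variant of the $\Sc_\bullet$-construction. The substance of the theorem is the comparison of that variant with Waldhausen's, which they quote from Cisinski \cite[Proposition 4.3]{Ci}. Blumberg and Mandell obtained this comparison for functorial factorizations in \cite[Theorem 2.9]{BM08}, and treated the non-functorial case in the appendices of \cite{BM11}. The difficulty in the general case is that cofibrant replacement is not a functor, so there is no evident homotopy inverse. A standard remedy is to contract the relevant categories of choices one finite diagram at a time, by making the diagram Reedy cofibrant and passing to its colimit.

The purpose of this paper is to prove the agreement theorem directly and in full generality (Theorem \ref{agreement}). The proof rests on the following observation. \emph{Once a cylinder is chosen for an object $A$, maps with source $A$ can be factored functorially.} This small amount of functoriality is enough if only one arrow of a diagram is turned into a cofibration at a time, because Theorem~A allows us to hold the source of that arrow fixed. After $n$ such steps the top row of an $\Ar[n]$-diagram consists of cofibrations, and the remaining rows are replaced by its quotients. We need no Reedy structures, approximation theorem or simplicial localization, and no Waldhausen structure on a category of diagrams. The only colimits formed in $\C$ are pushouts along cofibrations.

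Several ingredients have earlier sources. The mapping cylinder is that of Brown's factorization lemma \cite[p.~421]{Br}. Contractibility statements like Lemma \ref{fac} are well known, and we claim no novelty for that lemma. For non-functorial versions in the dual setting, see Low \cite[Appendix A]{Lo} and Arakawa--Cnossen \cite[Proposition 3.29]{AC}, the latter proved by taking limits of diagrams. Rebuilding a diagram from its top row goes back to Waldhausen \cite{Wa}, and up to homotopy to \cite[\S2]{BM08}. Our contribution is the entry-by-entry reduction, which lets these elementary constructions prove the whole theorem. The second result of \cite{MR}, a universal property of Maltsiniotis's $K$-theory, has a short formal proof independent of agreement and is not discussed here.

\medskip

Section 2 collects the definitions. Section 3 contains two lemmas on factorizations, from which the theorem is deduced in Section 4. As in \cite{MR}, we use the standard description of cocartesian squares in $\der(\C)$. It is part of Cisinski's construction of this derivator, but for completeness we derive it from Section 3 in Appendix \ref{app}.

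\section{Preliminaries}

\subsection{Waldhausen categories}
A \emph{Waldhausen category} \cite{Wa} is a small category $\C$ with a zero object $0$ and two subcategories containing the isomorphisms, the cofibrations ($\cof$) and the weak equivalences ($\we$). Every map $0\to A$ is a cofibration, and cobase changes of cofibrations exist and are cofibrations. Moreover, the \emph{gluing axiom} holds: an objectwise weak equivalence between spans of the form $A'\leftarrow A\cof B$ induces a weak equivalence of their pushouts. Comparing $A=A\cof B$ with $A'\leftarrow A\cof B$, we see that
\begin{equation}\label{proper}
\text{if $A\cof B$ and $A\we A'$, then $B\we A'\cup_AB$.}
\end{equation}

The category $\C$ is \emph{derivable} if its weak equivalences satisfy $2$-out-of-$3$ and each map is a cofibration followed by a weak equivalence. It is \emph{strongly saturated} if each map that becomes invertible in the localization $\Ho\C$ is a weak equivalence. We assume both properties throughout. Weak equivalences of diagrams are defined objectwise, and $w\C^X$ denotes the category of $X$-diagrams and weak equivalences.

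Let $\Ar[n]$ be the poset of pairs $(i,j)$ with $0\le i\le j\le n$, ordered componentwise. For $i\le j\le k$, a diagram $F\colon\Ar[n]\to\C$ determines a square
\begin{equation}\label{square}
\begin{gathered}
\xymatrix@R=16pt{F(i,j)\ar[r]\ar[d]&F(i,k)\ar[d]\\ F(j,j)\ar[r]&F(j,k).}
\end{gathered}
\end{equation}
The full subcategory $w\Sc_n\C\subset w\C^{\Ar[n]}$ consists of those $F$ such that $F(i,i)=0$ for all $i$ and all these squares are pushouts with horizontal cofibrations. By definition, $K(\C)=\Omega|N_\bullet w\Sc_\bullet\C|$.

\subsection{The associated derivator}
For a finite direct category $X$, put $\der(\C)(X)=\Ho(\C^X)$. The objects of this category are the actual diagrams $X\to\C$. Cisinski \cite{CiD} showed that $\der(\C)$ is a pointed right derivator. We only need to know its zero objects and its cocartesian squares.

The object $0$ is a zero object of $\Ho\C$, because the two adjunctions between $\C$ and the final category pass to localizations. By strong saturation, $A$ is therefore a zero object of $\Ho\C$ exactly when $A\to0$ is a weak equivalence.

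Let $i_\ulcorner$ be the inclusion of the span $\ulcorner$ in the square $\square=[1]\times[1]$, and let $(i_\ulcorner)_!$ be left adjoint to the restriction $i_\ulcorner^*\colon\Ho(\C^\square)\to\Ho(\C^\ulcorner)$. A square $F$ is \emph{cocartesian} if the counit $(i_\ulcorner)_!i_\ulcorner^*F\to F$ is invertible. The following is the usual recipe for homotopy pushouts; see \cite{CiD} or Appendix \ref{app}.

\begin{prop}\label{pushout}
A commutative square in $\C$
$$\xymatrix@R=16pt{A\ar@{ >->}[r]\ar[d]&B\ar[d]\\ A'\ar[r]&B'}$$
whose top map is a cofibration is cocartesian in $\der(\C)$ if and only if $A'\cup_AB\to B'$ is a weak equivalence.
\end{prop}

\subsection{Waldhausen $K$-theory of derivators}
Let $\der$ be a pointed right derivator. Following Garkusha \cite{Ga}, let $\Sc_n\der\subset\der(\Ar[n])$ be the full subcategory of those $F$ for which each $F(i,i)$ is a zero object and each square \eqref{square} is cocartesian. It is closed under isomorphisms.

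An object of $\der([m]\times\Ar[n])$ has an underlying chain $F_0\to\cdots\to F_m$ in $\der(\Ar[n])$. Let $\Sc_{n,m}\der$ be the set of objects for which this is a chain of isomorphisms in $\Sc_n\der$. These sets form a bisimplicial set, and Muro and Raptis \cite[\S4.1]{MR} define
$$K^W(\der)=\Omega|\Sc_{\bullet\bullet}\der|.$$

\subsection{Homotopy theory of categories}
Homotopical terms applied to categories refer to their nerves. A natural transformation gives a homotopy, so adjoint functors are homotopy equivalences. \emph{Theorem A} \cite[\S1]{Qu} states that a functor $\phi\colon\mathcal A\to\mathcal B$ is a weak equivalence if the comma category $\phi\downarrow b$ is contractible for every object $b$. The \emph{realization lemma} \cite[IV.1]{GJ} states that a bisimplicial map which is a weak equivalence for each fixed value of the first index induces a weak equivalence of realizations.

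\section{Factorizations}

\subsection{Factorizations of a map}
For $f\colon A\to B$ in $\C$, let $\Fac(f)$ be the category of factorizations $A\cof Z\we B$ of $f$. Its morphisms are the maps $Z\to Z'$ under $A$ and over $B$. They are weak equivalences by $2$-out-of-$3$.

\begin{lem}\label{fac}
The category $\Fac(f)$ is contractible.
\end{lem}

\begin{proof}
Factor the fold map as $A\vee A\cof I\we A$, and let $e_0,e_1\colon A\cof I$ be the two ends of this cylinder. For any object $Z$ under $A$, form the pushout $MZ=I\cup_AZ$ along $e_1$, and regard it as an object under $A$ by means of $e_0$. This is functorial in $Z$.

The structure map of $MZ$ is a cofibration. Indeed, it is the composite of $A\cof A\vee Z$ with the cobase change $A\vee Z\cof MZ$ of $A\vee A\cof I$. The projection $I\we A$ induces a natural map $MZ\to A\cup_AZ=Z$ under $A$, which is a weak equivalence by the gluing axiom.

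Hence $MB$ is an object of $\Fac(f)$, and so is $MZ$ for each $Z$ in $\Fac(f)$. The natural maps
$$Z\longleftarrow MZ\To MB$$
connect the identity functor of $\Fac(f)$ to a constant functor.
\end{proof}

\subsection{Changing one entry of a diagram}\label{entry}
Let $X$ be a finite poset, and let $u<v$ be elements such that $x<v$ implies $x\le u$. Call a diagram $F\colon X\to\C$ \emph{good} if $F_u\to F_v$ is a cofibration, and write $\Fac(F)$ for $\Fac(F_u\to F_v)$.

For $Z$ in $\Fac(F)$, let $F[Z]$ be obtained from $F$ by putting $Z$ in place of $F_v$. Its maps into $Z$ are the composites $F_x\to F_u\to Z$, and its maps out of $Z$ are the composites $Z\to F_v\to F_x$. This diagram is good, and it comes with a weak equivalence $F[Z]\to F$ which is the identity away from $v$.

Given a good diagram $Y$ and any map $Y\to F$, put $Y_F=F_u\cup_{Y_u}Y_v$, so that $F_u\to F_v$ factors as $F_u\cof Y_F\to F_v$. A lift of $Y\to F$ to $F[Z]$ is determined by its component $Y_v\to Z$. This can be any map over $F_v$ compatible with $Y_u\to F_u$, since every $x<v$ lies below $u$. Thus there is a natural bijection
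\begin{equation}\label{lifts}
\{Y\to F[Z]\text{ over }F\}\ \cong\ \{Y_F\to Z\text{ under }F_u\text{ and over }F_v\}.
\end{equation}

\begin{lem}\label{step}
Let $\E\subset w\C^X$ be a full subcategory which is closed under the operations $F\mapsto F[Z]$, and let $\E'\subset\E$ be the full subcategory of good diagrams. Then the inclusion $\E'\to\E$ is a weak equivalence.
\end{lem}

\begin{proof}
Fix $F$ in $\E$, and let $Y\we F$ be an object of $\E'\downarrow F$. The map $Y_v\to Y_F$ is a weak equivalence by \eqref{proper}, hence so is $Y_F\to F_v$. Thus $Y_F$ is an object of $\Fac(F)$. Every lift $Y\to F[Z]$ is a weak equivalence by $2$-out-of-$3$, so \eqref{lifts} says that $Y\mapsto Y_F$ and $Z\mapsto F[Z]$ form an adjunction
$$(\E'\downarrow F)\rightleftarrows\Fac(F).$$
By Lemma \ref{fac}, $\E'\downarrow F$ is contractible, and Theorem~A applies.
\end{proof}

\section{Agreement with Waldhausen $K$-theory}

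\subsection{The comparison map}
Let $\HH_n\subset w\C^{\Ar[n]}$ be the full subcategory on the objects of $\Sc_n\der(\C)$. A diagram weakly equivalent to an object of $\HH_n$ is again in $\HH_n$, and Proposition \ref{pushout} shows that $w\Sc_n\C\subset\HH_n$.

An object of $\der(\C)([m]\times\Ar[n])$ is a chain $F_0\to\cdots\to F_m$ in $\C^{\Ar[n]}$. If a map of diagrams is invertible in $\Ho(\C^{\Ar[n]})$, then its components are invertible in $\Ho\C$, so it is a weak equivalence by strong saturation. The converse is clear, and therefore
$$\Sc_{n,m}\der(\C)=N_m\HH_n.$$
The comparison map of \cite{MR} is the resulting inclusion of bisimplicial sets
\begin{equation}\label{comparison}
N_mw\Sc_n\C\To\Sc_{n,m}\der(\C).
\end{equation}
It is natural in $\C$, since exact functors act on both sides by composition.

\subsection{The agreement theorem}
We can now prove the main result.

\begin{thm}[Muro--Raptis]\label{agreement}
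For every strongly saturated derivable Waldhausen category $\C$ and every $n\ge0$, the inclusion $w\Sc_n\C\to\HH_n$ is a weak equivalence. Consequently, \eqref{comparison} induces a natural weak equivalence
$$K(\C)\xrightarrow{\ \sim\ }K^W(\der(\C)).$$
\end{thm}

\begin{proof}
The second assertion follows from the first by the realization lemma. For $0\le k\le n$, let $\E_k\subset\HH_n$ be the full subcategory of those $F$ for which
$$F(0,0)\to F(0,1)\to\cdots\to F(0,k)$$
is a sequence of cofibrations. We show that each inclusion in
$$w\Sc_n\C\subset\E_n\subset\cdots\subset\E_1\subset\E_0=\HH_n$$
is a weak equivalence.

For $\E_k\subset\E_{k-1}$, take $X=\Ar[n]$, $u=(0,k-1)$ and $v=(0,k)$. These satisfy the hypothesis of \S\ref{entry}. If $F$ is in $\E_{k-1}$, then so is $F[Z]$, because it is weakly equivalent to $F$ and agrees with it away from $v$. The good diagrams in $\E_{k-1}$ are the objects of $\E_k$. So this inclusion is a weak equivalence by Lemma \ref{step}.

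It remains to treat $w\Sc_n\C\subset\E_n$. For $F$ in $\E_n$, define
$$PF(i,j)=F(i,i)\cup_{F(0,i)}F(0,j),\qquad QF(i,j)=0\cup_{F(0,i)}F(0,j),$$
choosing $QF(i,i)=0$. Both expressions are functorial in $(i,j)$ and in $F$, and there are natural maps of diagrams
\begin{equation}\label{zigzag}
F\longleftarrow PF\To QF.
\end{equation}
The left map is a weak equivalence by Proposition \ref{pushout}, applied to the square \eqref{square} for $0\le i\le j$. The right map is a weak equivalence by the gluing axiom, since $F(i,i)\we0$. In particular, $P$ and $Q$ preserve weak equivalences.

The left map is an isomorphism on the top row, so $PF$ lies in $\E_n$. The diagram $QF$ lies in $w\Sc_n\C$: for $i\le j\le k$, pasting of pushouts shows that $QF(i,j)\to QF(i,k)$ is a cobase change of $F(0,j)\cof F(0,k)$, with quotient $QF(j,k)$.

Thus $Q$ is a functor $\E_n\to w\Sc_n\C$, and \eqref{zigzag} connects its composite with the inclusion to the identity of $\E_n$. If $F$ is already in $w\Sc_n\C$, then both maps in \eqref{zigzag} are isomorphisms. Hence $Q$ is a homotopy inverse to the inclusion.
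\end{proof}

\begin{rem}
Section 3 uses only that $\C$ is derivable. Strong saturation serves to translate the three conditions defining $\Sc_{\bullet\bullet}\der(\C)$, on isomorphisms, zero objects and cocartesian squares, into conditions on weak equivalences in $\C$.
\end{rem}

\appendix
\numberwithin{equation}{section}

\section{Cocartesian squares}\label{app}

We prove Proposition \ref{pushout} using only the results of Section 3. The following lemma is a case of the familiar principle that restricting to cofibrant objects does not change the homotopy category. Its proof is in the spirit of the localization criteria of Kahn and Sujatha \cite{KS}.

\begin{lem}\label{localization}
In the situation of \S\ref{entry}, let $\G_X\subset\C^X$ be the full subcategory of good diagrams. Then $\Ho\G_X\to\Ho(\C^X)$ is an equivalence of categories.
\end{lem}

\begin{proof}
For each $F$ in $\C^X$, the functor $\Fac(F)\to(\G_X\downarrow F)$ given by $Z\mapsto F[Z]$ is cofinal. Indeed, by \eqref{lifts}, its comma category under $Y\to F$ consists of the objects $Z$ of $\Fac(F)$ equipped with a map $Y_F\to Z$ under $F_u$ and over $F_v$. This category contains $\Fac(Y_F\to F_v)$, and each of its objects receives a map from that subcategory, obtained by factoring $Y_F\to Z$. By Lemma \ref{fac} it is non-empty and connected.

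Let $H\colon\G_X\to\T$ be a functor which inverts weak equivalences. Then $Z\mapsto H(F[Z])$ inverts all morphisms of the simply connected category $\Fac(F)$. It therefore has a colimit, whose structure maps are all invertible. By cofinality, the pointwise left Kan extension $\bar H\colon\C^X\to\T$ exists and inverts every map $F[Z]\to F$. It restricts to $H$ up to isomorphism because $\G_X$ is full.

Given a weak equivalence $F\to F'$ and $Z$ in $\Fac(F)$, cofinality provides a lift $F[Z]\to F'[Z']$ of the composite $F[Z]\to F'$. This lift is a weak equivalence by $2$-out-of-$3$, so $\bar H$ inverts $F\to F'$. Finally, if $H$ is the restriction of a functor $H'\colon\C^X\to\T$ which inverts weak equivalences, then the canonical map $\bar H\to H'$ is invertible on good diagrams. It is then invertible everywhere, since each $F$ is weakly equivalent to a good diagram.

Hence restriction $\Fun(\Ho(\C^X),\T)\to\Fun(\Ho\G_X,\T)$ is an equivalence for every $\T$, which proves the lemma.
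\end{proof}

\begin{proof}[Proof of Proposition \ref{pushout}]
Take $u<v$ to be the top arrow of $\ulcorner$ and of $\square$. The restriction $\G_\square\to\G_\ulcorner$ has a left adjoint, which completes a span to a pushout square and preserves weak equivalences by the gluing axiom. This adjunction passes to homotopy categories, where Lemma \ref{localization} identifies it with $(i_\ulcorner)_!\dashv i_\ulcorner^*$.

At the given square, the counit is therefore represented by the map of squares which is the identity on $A$, $B$, $A'$ and is $A'\cup_AB\to B'$ at the last corner. By strong saturation, it is invertible in $\Ho(\C^\square)$ if and only if this last map is a weak equivalence.
\end{proof}

\begin{thebibliography}{MR17}

\bibitem[AC26]{AC}
K.~Arakawa and B.~Cnossen, \emph{Hammock localization via Segal animae}, arXiv:2608.19870.

\bibitem[BM08]{BM08}
A.~J. Blumberg and M.~A. Mandell, \emph{The localization sequence for the algebraic $K$-theory of topological $K$-theory}, Acta Math. \textbf{200} (2008), 155--179.

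\bibitem[BM11]{BM11}
A.~J. Blumberg and M.~A. Mandell, \emph{Algebraic $K$-theory and abstract homotopy theory}, Adv. Math. \textbf{226} (2011), 3760--3812.

\bibitem[Br73]{Br}
K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem[Ci10a]{CiD}
D.-C. Cisinski, \emph{Cat\'egories d\'erivables}, Bull. Soc. Math. France \textbf{138} (2010), 317--393.

\bibitem[Ci10b]{Ci}
D.-C. Cisinski, \emph{Invariance de la $K$-th\'eorie par \'equivalences d\'eriv\'ees}, J. $K$-Theory \textbf{6} (2010), 505--546.

\bibitem[Ga04]{Ga}
G.~Garkusha, \emph{Systems of diagram categories and $K$-theory I}, arXiv:math/0401062.

\bibitem[GJ99]{GJ}
P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory}, Progr. Math., vol.~174, Birkh\"auser, 1999.

\bibitem[KS07]{KS}
B.~Kahn and R.~Sujatha, \emph{A few localisation theorems}, Homology Homotopy Appl. \textbf{9} (2007), no.~2, 137--161.

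\bibitem[Lo15]{Lo}
Z.~L. Low, \emph{Cocycles in categories of fibrant objects}, arXiv:1502.03925.

\bibitem[Ma07]{Ma}
G.~Maltsiniotis, \emph{La $K$-th\'eorie d'un d\'erivateur triangul\'e}, Contemp. Math., vol.~431, Amer. Math. Soc., 2007, pp.~341--368.

\bibitem[MR11]{MR11}
F.~Muro and G.~Raptis, \emph{A note on $K$-theory and triangulated derivators}, Adv. Math. \textbf{227} (2011), 1827--1845.

\bibitem[MR17]{MR}
F.~Muro and G.~Raptis, \emph{$K$-theory of derivators revisited}, Ann. $K$-Theory \textbf{2} (2017), 303--340; arXiv:1402.1871.

\bibitem[Qu73]{Qu}
D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math., vol.~341, Springer, 1973, pp.~85--147.

\bibitem[Wa85]{Wa}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math., vol.~1126, Springer, 1985, pp.~318--419.

\end{thebibliography}

\end{document}
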